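\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\bk{{\bf k}}\def\bU{{\bf U}}
\def\mco{{\mathcal O}}\def\mcp{{\mathcal P}}\def\mcc{{\mathcal C}}
\def\mce{{\mathcal E}}\def\mck{{\mathcal K}}\def\mcs{{\mathcal S}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\dv{\operatorname{div}}

\begin{document}
\title{Double Dirac Cones of Periodic Schr\"odinger Operators\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Zhu proved that $-\Delta+\epsilon V$, with $V$ a super honeycomb lattice potential, has a double Dirac cone at the $\Gamma$ point, provided that one Fourier coefficient of $V$ is nonzero and $\epsilon$ avoids an unspecified discrete set. We give a nonperturbative theory. For every bounded potential with these symmetries and every $\epsilon$, the lowest eigenvalue in the relevant symmetry class is simple and its Dirac velocity is positive. It is therefore the apex of a double Dirac cone unless a rotation invariant eigenfunction has the same energy, and even then a conical singularity remains. For a class of monotone potentials, which includes the standard optical and graphene-type potentials, this exception occurs for no $\epsilon>0$, and the cone always joins the second to fifth bands. For generic bounded or smooth potentials there are infinitely many double Dirac cones for every $\epsilon\neq0$.
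\end{abstract}

{\small {\bf MSC codes}: 35Q40, 35J10, 35P99}

\tableofcontents

\section{Introduction}

Dirac cones are the conical intersections of dispersion surfaces that govern wave propagation in graphene and its artificial analogues. When a honeycomb medium is viewed in a cell three times as large as its primitive cell, two such cones are folded onto the centre $\Gamma$ of the Brillouin zone and form a double Dirac cone. Opening this cone by a deformation of the large cell is a standard way to design topological photonic crystals \cite{WH}. One would therefore like to know that the cone is present in a given medium, at a given strength, and which bands it joins.

Fefferman and Weinstein \cite{FW} proved that $-\Delta+\epsilon V$ has Dirac points when $V$ is a honeycomb potential with nonzero first Fourier coefficient and $\epsilon$ lies outside an exceptional set. They asked whether this set can be taken to be $\{0\}$. It is known to be discrete \cite[Appendix D]{FLW1}. Berkolaiko and Comech \cite{BC} explained the role of symmetry, and Drouot and Lyman \cite{DL} recast the continuation in $\epsilon$ in terms of analytic families. For deep atomic wells, Fefferman, Lee-Thorp and Weinstein \cite{FLW2} showed that large $\epsilon$ are not exceptional. They also observed that the low-lying Dirac point can change bands at an intermediate coupling. Cao and Zhu \cite[Theorem 3.1]{CZ} obtained the double Dirac cone, with the same condition on the first Fourier coefficient and again a discrete exceptional set. In these works, and in recent ones such as \cite{HLL}, simplicity of the eigenvalue and nonvanishing of the Dirac velocity are either assumed, or checked in an asymptotic regime and then continued analytically. This gives no information at a prescribed intermediate coupling.

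In this paper we prove that these two properties always hold for the lowest eigenvalue in the relevant symmetry class (Theorem \ref{main}). No condition on the Fourier coefficients, the size or the regularity of the bounded potential is needed. The theorem of \cite{CZ} follows, together with an exact description of the exceptional set. We then remove the exceptional set in two settings: for monotone potentials and $\epsilon>0$ (Theorem \ref{mono}), and for generic potentials and all $\epsilon\ne0$ (Theorem \ref{generic}). Each double cone found here is a pair of Dirac points for the primitive cell, so these results also answer the question of \cite{FW} in those settings. We do not settle it for every nonconstant potential; see Section \ref{examples}.

The main step is to view an eigenfunction as an Aharonov--Bohm ground state on a sphere with three fluxes $1/3$, and to rearrange its phase so that only one vortex remains. This forces a certain Jacobian to have one sign, and the mean of that Jacobian is minus the square of the Dirac velocity. The closest earlier results on simplicity that we know are those of Helffer, M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHHN,HHN}, for planar domains and strips with a reflection symmetry. Theorem \ref{main} uses no reflection. The rearrangement borrows two devices from network flows: the uncrossing of cuts, and the construction of planar flows from shortest paths \cite{Ha}. The Jacobian argument is in the spirit of \cite{AN}.

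Section \ref{prelim} fixes the notation. Section \ref{cone} states the three theorems and proves the first. Sections \ref{sec-mono} and \ref{sec-generic} treat monotone and generic potentials, and Section \ref{examples} gives examples.

\section{Super honeycomb lattice potentials and symmetries}\label{prelim}

\subsection{Admissible potentials}

Identify $\R^2$ with $\C$ by $z=x_1+ix_2$, and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Put
\[
\tau=e^{2\pi i/3},\quad \theta=i\sqrt3,\quad \mco=\Z[\tau],\quad \Lambda=\tfrac{4\pi}{3}\mco,\quad \bU=\theta\Lambda .
\]
Up to a rotation and a dilation, $\bU$ and $\Lambda$ are the two period lattices of \cite{CZ}. Their dual lattices are $\mco$ and $\theta\mco$. The honeycomb sites are the points of $A+\Lambda$ and $B+\Lambda$, where
\[
A=\tfrac{2\pi}{3}\big(1+\tfrac{i}{\sqrt3}\big),\qquad B=\bar A\equiv-A \pmod\Lambda .
\]
We write $e_\beta(z)=e^{i\re(\bar\beta z)}$ and $C_\gamma=\sum_{\zeta^6=1}e_{\zeta\gamma}$.

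\begin{definition}
A real function $V\in L^\infty(\C)$ is admissible if it is $\Lambda$-periodic and $V(-z)=V(\tau z)=V(z)$.
\end{definition}

Then $V=\sum_{\gamma\in\theta\mco}\hat V(\gamma)e_\gamma$ with real coefficients. The super honeycomb lattice potentials of \cite{CZ} are the admissible potentials with $\hat V(\theta)\neq0$. Throughout, $V$ is admissible and $H=H^{(\epsilon)}=-\Delta+\epsilon V$.

\subsection{Bands and zeros of eigenfunctions}

Let $\chi=L^2(\C/\bU)$, with $\langle f,g\rangle$ the mean value of $\bar fg$. The bands $\mu_1(\bk)\le\mu_2(\bk)\le\cdots$ are the eigenvalues of $-(\nabla+i\bk)^2+\epsilon V$ on $\chi$.

\begin{definition}
$H$ has a double Dirac cone at the energy $\mu$ if $\mu=\mu_{b+1}(0)=\dots=\mu_{b+4}(0)$ has multiplicity exactly four on $\chi$ and, for some $v_F>0$,
\begin{align*}
\mu_{b+1}(\bk),\ \mu_{b+2}(\bk)&=\mu-v_F|\bk|+O(|\bk|^2),\\
\mu_{b+3}(\bk),\ \mu_{b+4}(\bk)&=\mu+v_F|\bk|+O(|\bk|^2).
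\end{align*}
\end{definition}

Solutions of $Hu=\mu u$ lie in $W^{2,p}_{loc}$ for all $p<\infty$, so they are $C^1$. By the theorem of Hartman and Wintner \cite{HW}, a nonzero solution on a connected open set has at each point $y$ an expansion
\begin{equation}\label{hw}
u(y+w)=aw^n+b\bar w^n+o(|w|^n),\qquad n\ge0,
\end{equation}
with nonzero leading polynomial. In particular $u$ cannot vanish on an open set, and a real solution takes both signs near each of its zeros.

We call $y$ a \emph{regular zero of order} $n\geq1$ if $|a|\ne|b|$ in \eqref{hw}. This is equivalent to $|u(y+w)|\asymp|w|^n$, so it is a property of $|u|$ alone. A regular zero is isolated. Its winding number is $n$ if $|a|>|b|$ and $-n$ if $|a|<|b|$.

Suppose that $u(y+\tau w)=\eta\, u(y+w)$ with $\eta^3=1$. If $\eta=1$, then $\nabla u(y)=0$. If $\eta\ne1$, then $y$ is a regular zero, since $\tau^na=\eta a$ and $\bar\tau^nb=\eta b$ force $ab=0$.

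\subsection{Function spaces at the $\Gamma$ point}

For $j\in\{0,1,-1\}$ let $\chi_j$ be the closed span of the $e_\beta$ with $\beta\equiv j\pmod\theta$. Its elements satisfy $u(z+v)=e^{ij\re v}u(z)$ for $v\in\Lambda$. For $\xi^3=1$ put
\[
\chi^\xi=\{u\in\chi:\ u(\tau z)=\xi u(z)\},\qquad \chi_{j,\xi}=\chi_j\cap\chi^\xi .
\]
These are the nine orthogonal $H$-invariant subspaces of \cite{CZ}. The maps $\mcp u(z)=u(-z)$ and $\mcc u=\bar u$ commute with $H$, and send $\chi_{j,\xi}$ to $\chi_{-j,\xi}$ and $\chi_{-j,\bar\xi}$. The operators $\partial$ and $\bar\partial$ send it to $\chi_{j,\bar\tau\xi}$ and $\chi_{j,\tau\xi}$. Since $(1-\tau)A=\frac{4\pi}3$ and $(1-\tau)B=\frac{4\pi}3e^{-i\pi/3}$, every $u\in\chi_{j,\xi}$ satisfies
\begin{equation}\label{rot}
u(A+\tau w)=\bar\tau^j\xi\,u(A+w),\qquad u(B+\tau w)=\tau^j\xi\,u(B+w).
\end{equation}
For $\alpha\equiv1\pmod\theta$, the free eigenfunctions $f^\xi_\alpha=3^{-1/2}\sum_{l=0}^2\xi^le_{\tau^l\alpha}\in\chi_{1,\xi}$ satisfy
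\begin{equation}\label{free}
\langle f_\alpha^\xi,Vf_\alpha^\xi\rangle=\hat V(0)+(\xi+\bar\xi)\hat V(\theta\alpha),\qquad
\bar\partial f^\tau_\alpha=\tfrac i2\alpha f_\alpha^{\bar\tau}.
\end{equation}

Let $\mu_D(\epsilon)$ and $\mu_I(\epsilon)$ be the lowest eigenvalues of $H^{(\epsilon)}$ on $\chi_{1,\tau}$ and $\chi_{1,1}$. For a normalized eigenfunction $\phi\in\chi_{1,\tau}$ put
\[
\lambda(\phi)=\langle\mcp\mcc\phi,\bar\partial\phi\rangle .
\]

\section{Double Dirac cone in the band structure}\label{cone}

\subsection{Main theorems}

\begin{theorem}\label{main}
Let $V$ be admissible. Statements 1--3 hold for every $\epsilon\in\R$.
\begin{enumerate}
\item $\mu_D$ is a simple eigenvalue on each of $\chi_{\pm1,\tau}$ and $\chi_{\pm1,\bar\tau}$, and lies strictly below the spectrum on $\chi_{0,\tau}\oplus\chi_{0,\bar\tau}$. Its normalized eigenfunction $\phi\in\chi_{1,\tau}$ satisfies $v_F:=2|\lambda(\phi)|>0$.
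\item $H$ has a double Dirac cone at $\mu_D$ if and only if $\mu_D$ is not an eigenvalue on the rotation invariant space $\chi^1$. In all cases, if $\mu_D=\mu_{b+1}(0)=\dots=\mu_{b+r}(0)$ has multiplicity $r$, then
\begin{equation}\label{split}
\begin{aligned}
\mu_{b+2}(\bk)&\le\mu_D-v_F|\bk|+O(|\bk|^2),\\
\mu_{b+r-1}(\bk)&\ge\mu_D+v_F|\bk|+O(|\bk|^2).
\end{aligned}
\end{equation}
\item If $\mu_D<\mu_I$, there is a double Dirac cone at $\mu_D$, and it joins the second to fifth bands.
\item The set $\mathcal A$ of those $\epsilon$ for which there is no double Dirac cone at $\mu_D(\epsilon)$ is discrete, unless $\mu_D=\mu_I$ for all small $\epsilon$, in which case $\mathcal A=\R$. It is discrete if $\hat V(\theta)\ne0$. It is also discrete if the nonzero coefficients $\hat V(\gamma)$, $\gamma\neq0$, have one sign and their frequencies generate $\theta\mco$.
\end{enumerate}
\end{theorem}

Statement 4 contains the main theorem of \cite{CZ}. For the next result let
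\[
T=\{0<x_1<\tfrac{2\pi}3,\ 0<x_2<x_1/\sqrt3\}
\]
be the right triangle with vertices $0$, $M=\frac{2\pi}3$ and $A$. We call an admissible $V$ \emph{monotone} if $V(\bar z)=V(z)$ and if $\partial_1V\le0$ and $\partial_2V\le0$ on $T$ as distributions. Thus $V$ decreases from the centres of the hexagons towards the honeycomb sites.

\begin{theorem}\label{mono}
If $V$ is monotone and nonconstant, then for every $\epsilon>0$ the operator $H^{(\epsilon)}$ has a double Dirac cone at $\mu_D(\epsilon)$, joining the second to fifth bands.
\end{theorem}

\begin{theorem}\label{generic}
Let $\mathcal X$ be the space of admissible potentials of class $L^\infty$, or of class $C^r$ with $0\le r\le\infty$. Finitely many Fourier coefficients may be prescribed, for instance $\hat V(\theta)=0$. For all $V$ in a dense $G_\delta$ subset of $\mathcal X$ and all $\epsilon\ne0$, the operator $H^{(\epsilon)}$ has infinitely many double Dirac cones.
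\end{theorem}

\subsection{From degeneracy to cones}

The following reduction is that of \cite{FW,CZ}, with extra multiplicity allowed.

\begin{lemma}\label{reduce}
Let $\phi\in\chi_{1,\tau}$ be a normalized eigenfunction whose eigenvalue $\mu$ has multiplicity $r$ on $\chi$. Then $r\ge4$, and \eqref{split} holds with $\mu$ and $2|\lambda(\phi)|$ in place of $\mu_D$ and $v_F$. If $r=4$ and $\lambda(\phi)\ne0$, there is a double Dirac cone at $\mu$.
\end{lemma}

\begin{proof}
Since $\nabla$ is $H$-bounded, a Schur complement shows that the $r$ bands through $\mu$ equal $\mu+m_l(\bk)+O(|\bk|^2)$, where the $m_l(\bk)$ are the ordered eigenvalues of the compression of $-2i\bk\cdot\nabla$ to the eigenspace. Write $\bk\cdot\nabla=k\partial+\bar k\bar\partial$ with $k=k_1+ik_2$. By the mapping properties of $\partial$ and $\bar\partial$, the compression to the orthonormal eigenfunctions $\phi,\mcp\mcc\phi,\mcp\phi,\mcc\phi$ consists of the two blocks
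\[
\pm\begin{pmatrix}0&2ik\overline{\lambda(\phi)}\\-2i\bar k\lambda(\phi)&0\end{pmatrix}.
\]
Each has eigenvalues $\pm2|\lambda(\phi)||\bk|$. This settles the case $r=4$, and the min-max principle gives \eqref{split} in general.
\end{proof}

\subsection{Ground states have one vortex}

Let $\mce$ be the eigenspace for the lowest eigenvalue of $H$ on the whole of $\chi^\tau$. The quotient $\Sigma$ of the torus $\C/\bU$ by $z\mapsto\tau z$ is a sphere. It is flat except at three cone points $P_1,P_2,P_3$, the images of $\Lambda$.

\begin{proposition}\label{vortex}
For every nonzero $u\in\mce$ there are $u'\in\mce$ and $x\in\Sigma$ such that $|u'|=|u|$, and such that the winding number of $u'$ about an isolated zero $y\notin\Lambda$ is $-1$ if $y$ lies over $x$, and $0$ otherwise.
\end{proposition}

\begin{proof}
The modulus $|u|$ descends to $\Sigma$ and vanishes at the $P_i$. Let $G=\{|u|>0\}\subset\Sigma$. The form $\omega=\frac1{2\pi}\im(du/u)$ descends to a continuous closed $1$-form on $G$. By a \emph{region} we mean a closed polygonal subset $S\subset\Sigma$, not necessarily connected, with $\partial S\subset G$. Put
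\[
q(S)=\tfrac13\#\{i:P_i\in S\},\qquad \ell(S)=\int_{\partial S}|\omega|\,ds,\qquad n(S)=q(S)-\int_{\partial S}\omega .
\]
The covering $\C/\bU\to\Sigma$ has monodromy $z\mapsto\tau z$ about each $P_i$, and $u(\tau z)=\tau u(z)$. Hence $n(S)\in\Z$. Also $n$ is additive and $n(\Sigma)=1$.

\emph{Step 1: the position of the vortex.} Call $S$ \emph{light} if $h(S):=\ell(S)+q(S)<1$. A light region has $n(S)\le h(S)<1$, so $n(S)\le0$. We claim that the interiors of the light regions do not cover $\Sigma$.

Otherwise finitely many of them do. Their boundaries cut $\Sigma$ into finitely many cells, and we work with unions of these cells. For two such unions,
\[
h(S\setminus S')+h(S'\setminus S)\le h(S)+h(S').
\]
This is clear for $q$. For $\ell$ it holds edge by edge, because $1_{S\setminus S'}$ and $1_{S'\setminus S}$ are the positive and negative parts of $1_S-1_{S'}$. So if two light sets share a cell, one of the two differences is light, and we may replace the corresponding set by it and still have a cover. After finitely many such steps $\Sigma$ is partitioned into light regions. Then $1=n(\Sigma)\le0$, a contradiction.

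Choose $x$ interior to no light region. Small triangles about points of $G$ are light, so $x\notin G$. For any region $S$, the point $x$ is therefore interior to $S$ or to its complement, and that set is not light. In both cases
\begin{equation}\label{cut}
|q(S)-1_S(x)|\le\ell(S).
\end{equation}

\emph{Step 2: a new phase.} Let $\omega_0$ be a smooth closed $1$-form on $\Sigma\setminus\{P_1,P_2,P_3,x\}$ with $\int_{\partial S}\omega_0=q(S)-1_S(x)$ for all regions. It exists because the prescribed residues add up to zero. A closed polygonal path $c$ in $G$ splits into simple closed polygons, each of which bounds a region, and edges traversed back and forth. So \eqref{cut} gives $\int_c\omega_0\le\int_c|\omega|\,ds$.

Fix a base point in each component of $G$ and put
\[
\vartheta(y)=\inf_c\Big(\int_c|\omega|\,ds-\int_c\omega_0\Big),
\]
where $c$ runs over polygonal paths in $G$ from the base point to $y$. Closing $c$ by a fixed return path shows that $\vartheta(y)$ is finite. For a segment $c\subset G$ from $y$ to $y'$,
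\[
\vartheta(y')-\vartheta(y)+\int_c\omega_0\le\int_c|\omega|\,ds .
\]
Hence $\vartheta$ is locally Lipschitz, and $\omega'=\omega_0+d\vartheta$ satisfies $|\omega'|\le|\omega|$ almost everywhere.

\emph{Step 3: the competitor.} The periods of $\omega'-\omega$ on $G$ are generated by the integers $n(S)-1_S(x)$. So $\kappa=\exp\big(2\pi i\int(\omega'-\omega)\big)$ is single valued on $G$. Put $u'=\kappa u$ where $u\neq0$, and $u'=0$ elsewhere. Then $|u'|=|u|$, and almost everywhere on $\{u\ne0\}$,
\[
|\nabla u'|^2=|\nabla|u||^2+4\pi^2|u|^2|\omega'|^2\le|\nabla u|^2 .
\]
Thus $u'$ is Lipschitz, belongs to $\chi^\tau$, and has Rayleigh quotient at most that of $u$. It follows that $u'\in\mce$. Its winding numbers are the periods of $\omega_0$, which are as stated.
\end{proof}

A regular zero of $u$ is a regular zero of $u'$ of the same order, so it has nonzero winding number for $u'$. Consequently:
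\begin{equation}\label{one}
\parbox{0.85\textwidth}{\emph{the regular zeros of a nonzero $u\in\mce$ outside $\Lambda$ lie over a single point of $\Sigma$, have order one, and have winding number $-1$ for $u'$.}}
\end{equation}
Note that $A$ and $B$ are outside $\Lambda$ and lie over different points of $\Sigma$.

\subsection{Proof of the main theorem}

\emph{Simplicity.} The space $\mce$ is the sum of its intersections with the $\chi_{j,\tau}$. By \eqref{rot}, a nonzero element of $\mce\cap\chi_{0,\tau}$ would have regular zeros at both $A$ and $B$. So this intersection is trivial by \eqref{one}. The other two are exchanged by $\mcp$, so the eigenvalue belonging to $\mce$ is $\mu_D$.

Every nonzero $\phi\in\mce\cap\chi_{1,\tau}$ has a regular zero at $B$, by \eqref{rot}. Its order is one by \eqref{one}. Since $\phi(B+\tau w)=\bar\tau\phi(B+w)$, we get
\[
\phi(B+w)=b\bar w+o(|w|),\qquad b\ne0 .
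\]
The linear functional $\phi\mapsto b$ is thus injective, and $\dim(\mce\cap\chi_{1,\tau})=1$. Normalize $\phi$ and put $\psi=\mcp\phi$, so that $\mce=\operatorname{span}\{\phi,\psi\}$. Applying $\mcc$ gives the assertions for $\bar\tau$.

We also need $\psi(B)\ne0$. By \eqref{rot}, $\nabla\psi(B)=\nabla\phi(A)=0$. If $\psi(B)=0$, then also $\phi(A)=0$, because $-B\equiv A$ modulo $\Lambda$. But then $\phi+\psi$ has regular zeros at both $A$ and $B$, contrary to \eqref{one}.

\emph{The velocity.} Put
\[
{\bf j}=(j_1,j_2)=\psi\nabla\phi-\phi\nabla\psi,\qquad J=\im(\bar j_1j_2).
\]
We claim that $J\le0$. Suppose $J(y)\ne0$. Then $\phi$ and $\psi$ do not both vanish at $y$, so $y\notin\Lambda$, and the elements of $\mce$ vanishing at $y$ are the multiples of
\[
u=\psi(y)\phi-\phi(y)\psi .
\]
Since $\nabla u(y)={\bf j}(y)$, the Jacobian determinant of $u:\R^2\to\R^2$ at $y$ is $J(y)$. So $y$ is a regular zero with winding number $\operatorname{sgn}J(y)$. The function $u'$ of Proposition \ref{vortex} vanishes at $y$, so it is a multiple of $u$. By \eqref{one} the winding number is $-1$, which proves the claim. Moreover $J(B)=-|b\psi(B)|^2<0$.

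The field ${\bf j}$ is periodic, and $\dv{\bf j}=\psi\Delta\phi-\phi\Delta\psi=0$. Its Fourier coefficient at a frequency $\beta\ne0$ is therefore a complex multiple of a real vector orthogonal to $\beta$, and contributes nothing to the mean of $J$ in Parseval's formula. The mean of ${\bf j}$ is $2\langle\mcp\mcc\phi,\nabla\phi\rangle=2\lambda(\phi)(1,-i)$. Hence
\[
v_F^2=4|\lambda(\phi)|^2=-\langle1,J\rangle=\langle1,|J|\rangle>0 .
\]
This proves statement 1. Statement 2 follows from it and Lemma \ref{reduce}.

\emph{Statement 3.} The lowest eigenvalue on $\chi$ is simple and has a positive eigenfunction. So it belongs to $\chi_{0,1}$ and is less than $\mu_D$. In view of statement 1, it suffices to show that the second eigenvalue $\nu$ on $\chi_{0,1}$ satisfies
\begin{equation}\label{second}
\nu>\min(\mu_D,\mu_I).
\end{equation}
A real eigenfunction $f$ for $\nu$ is a function on the sphere $\Sigma_0=(\C/\Lambda)/(z\sim\tau z)$, whose cone points are $0,A,B$. By Courant's theorem it has exactly two nodal domains there. By \eqref{hw}, the complement of each is the closure of the other, and hence is connected. One nodal domain, $D$, misses two of the cone points, and no loop in $D$ separates those two.

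By \eqref{rot}, the elements of $\chi_{1,\xi}$ are the sections of a flat line bundle with holonomies $\xi,\bar\tau\xi,\tau\xi$ about $0,A,B$. Choose $\xi$ so that the holonomy about the third cone point is trivial. Then the bundle has a flat unit section $\kappa$ over $D$. The function $\kappa f1_D\in\chi_{1,\xi}$ is Lipschitz and has Rayleigh quotient $\nu$. It vanishes on an open set, so it is not an eigenfunction. The lowest eigenvalue on $\chi_{1,\xi}$ is therefore less than $\nu$, which is \eqref{second}.

\emph{Statement 4.} On each $\chi_{j,\xi}$ the eigenvalues can be labelled as real-analytic functions of $\epsilon\in\R$ \cite[Theorem VII.3.9]{Ka}, with slopes at most $\|V\|_\infty$. Since $\mu_D$ is always simple, it is one of these functions. On a bounded interval it can meet only finitely many branches from $\chi^1$. So $\mathcal A$ is discrete unless $\mu_D$ coincides with such a branch, and then $\mathcal A=\R$. We have $\mu_D(0)=1$, and the only branches from $\chi^1$ that start at $1$ equal $\mu_I$ near $\epsilon=0$. This proves the alternative. By \eqref{free},
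\begin{equation}\label{small}
\mu_I-\mu_D=3\epsilon\hat V(\theta)+O(\epsilon^2),
\end{equation}
which covers the case $\hat V(\theta)\ne0$.

In the last case take any $\epsilon\neq0$ with $\epsilon\hat V(\gamma)\le0$ for all $\gamma\ne0$. The matrix of $H$ in the basis $e_\beta$ of $\chi_1$ is irreducible and has nonpositive off-diagonal entries. By the Perron--Frobenius theorem its lowest eigenvalue is simple. Since $\mu_D$ is at least double on $\chi_1$, we get $\mu_I<\mu_D$. \qed

\section{Monotone potentials}\label{sec-mono}

Let $V$ be monotone and nonconstant. Then $V$ has bounded variation on $T$, and $-\partial_1V$, $-\partial_2V$ are nonnegative measures there, not both zero. Let $Y$ be a $C^1$ vector field on $\overline T$ that is tangent to $\partial T$ and has $Y_1,Y_2>0$ in $T$. The Gauss--Green formula gives
\begin{equation}\label{green}
\int_TV\dv Y>0 .
\end{equation}
With $s=\frac32x_1\in(0,\pi)$ and $t=\frac{\sqrt3}2x_2\in(0,\frac\pi3)$, the field
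\begin{equation}\label{grad}
-\nabla C_\theta=\big(6\sin s\cos t,\ 2\sqrt3\sin t\,(2\cos t+\cos s)\big)
\end{equation}
is of this kind, and its divergence is $3C_\theta$. So $\hat V(\theta)>0$, and $\mu_D<\mu_I$ for small $\epsilon>0$ by \eqref{small}. By continuity and statement 3 of Theorem \ref{main}, Theorem \ref{mono} follows once we show that
\begin{equation}\label{nocross}
\mu_I(\epsilon)\ne\mu_D(\epsilon)\qquad\text{for all }\epsilon\ne0 .
\end{equation}

\subsection{The phases of the ground states}

We use a form of the Beurling--Deny argument; compare \cite{Ou}.

\begin{lemma}\label{invariant}
Consider the form $\int|\nabla u|^2+\epsilon V|u|^2$ on the $H^1$ maps from a triangle to $\R^m$ whose values on the three sides lie in given subspaces $L_1,L_2,L_3$. Let $\mck\subset\R^m$ be a closed convex cone with nonempty interior, which the orthogonal projection onto each $L_i$ maps into itself. Then some ground state takes its values in $\mck$.
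\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point map onto $\mck$. If $y\in L_i$, projecting $\Pi y$ onto $L_i$ gives a point of $\mck$ at least as close to $y$, so $\Pi y\in L_i$. Thus $\Pi u$ is in the form domain whenever $u$ is. We have
\[
\Pi y\cdot(y-\Pi y)=0,\qquad (\Pi y-\Pi y')\cdot\big((y-\Pi y)-(y'-\Pi y')\big)\ge0 ,
\]
and the inequality gives $\nabla\Pi u\cdot\nabla(u-\Pi u)\ge0$. Let $Q\geq0$ be the form with its lowest eigenvalue subtracted. For a ground state $u$ we obtain $0=Q(u)\ge Q(\Pi u)+Q(u-\Pi u)$, so $Q(\Pi u)=0$. The same holds for $-u$. Since $\mck$ spans $\R^m$, one of $\Pi u$ and $\Pi(-u)$ is nonzero.
\end{proof}

The conjugation $u(z)\mapsto\overline{u(-\bar z)}$ commutes with $H$ and preserves each $\chi_{1,\xi}$. So we may look for ground states among its fixed elements. Such an element of $\chi_{1,\xi}$ satisfies
\begin{equation}\label{refl}
u(e^{i\pi/3}\bar z)=\bar\xi\,\overline{u(z)},\quad u(e^{-i\pi/3}\bar z)=\xi\,\overline{u(z)},\quad u(\tfrac{4\pi}3-\bar z)=\bar\tau\,\overline{u(z)} .
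\end{equation}
The three maps on the left are the reflections in the sides $0A$, $0B$, $AB$ of the equilateral triangle $\triangle=0AB$. This triangle is a fundamental domain for the group they generate. Hence restriction identifies the fixed $H^1$ functions with the elements of $H^1(\triangle;\C)$ whose boundary values lie on the lines fixed by the maps on the right. Write $f=u$ when $\xi=1$, and $g=\bar\tau u$ when $\xi=\tau$. The lines are
\[
\begin{array}{c|ccc}
&0A&0B&AB\\\hline
f&\R&\R&e^{-i\pi/3}\R\\
g&\R&e^{-i\pi/3}\R&\R
\end{array}
\]
Let $\mcs=\{-\frac\pi3\le\arg w\le0\}$; all conditions on arguments allow $w=0$. Lemma \ref{invariant} gives a ground state $f$ for $\mu_I$ with $f(\triangle)\subset\mcs$. Adding $f(\bar z)$ to it, we may assume that $f(\bar z)=f(z)$.

For $g$ we fold $\triangle$ onto $T$. Put $(g_1,g_2)=(g(z),g(\bar z))$ and $g_\pm=g_1\pm g_2$. The boundary conditions become $g_1=g_2$ on $0M$, $(g_1,g_2)\in\R\times\R$ on $MA$, and $(g_1,g_2)\in\R\times e^{-i\pi/3}\R$ on $0A$. Let
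\[
\mck=\{(g_1,g_2)\in\mcs\times\mcs:\ -\tfrac\pi6\le\arg g_+\le0,\ \ 0\le\arg g_-\le\tfrac\pi3\}.
\]
This cone has nonempty interior. The first two projections send a point of $\mck$ to $\frac12(g_+,g_+)$ and $(\re g_1,\re g_2)$, both in $\mck$. The third sends it to $(a,be^{-i\pi/3})$, where $a=\re g_1$ and $b=\re(e^{i\pi/3}g_2)\ge0$. Now
\[
2(a-b)=\re(e^{-i\pi/3}g_+)+\sqrt3\,\re(e^{i\pi/6}g_-)\ge0,
\]
and $a\ge b\ge0$ implies $(a,be^{-i\pi/3})\in\mck$. So there is a ground state $g$ for $\mu_D$ with $(g_1,g_2)\in\mck$ on $T$.

The functions $\im(e^{i\pi/3}f)$ and $\re g_\pm$ are nonnegative solutions in $T$, so each is positive or identically zero there. If the first vanished, $e^{i\pi/3}f$ would be real everywhere by unique continuation, which is impossible in $\chi_1$. If $\re g_\pm$ vanished, then so would $g_\pm$, and $g(\bar z)=\mp g(z)$ everywhere. This is impossible because $g(\bar z)\in\chi_{1,\bar\tau}$. Therefore, in $T$,
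\begin{equation}\label{strict}
f,\,g_+,\,g_-\ne0,\qquad \tfrac\pi6\le\arg(e^{i\pi/6}\bar f)<\tfrac\pi2 .
\end{equation}

\subsection{Proof of Theorem \ref{mono}}

Insert $\epsilon Vf=(\Delta+\mu_I)f$ and $\epsilon Vg=(\Delta+\mu_D)g$, and integrate by parts on the torus. This gives
\begin{equation}\label{comm}
\epsilon\langle V,\partial(\bar fg)\rangle=(\mu_I-\mu_D)\langle f,\partial g\rangle .
\end{equation}
Regard $X=e^{i\pi/6}\bar fg$ as a real vector field, so that $\dv X=2\re\partial X$. By \eqref{refl}, the three reflections change the value of $X$ to $e^{i\pi/3}\bar X$, $e^{-i\pi/3}\bar X$ and $-\bar X$. Thus $X$ is equivariant under them. It is tangent to $\partial\triangle$, and the mean of $V\dv X$ over the torus is a positive multiple of
\[
\int_\triangle V\dv X=\int_TV\dv Y,\qquad Y(z)=X(z)+\overline{X(\bar z)} .
\]
The field $Y$ is tangent to $\partial T$, and its components are
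\[
Y_1=\re(e^{i\pi/6}\bar fg_+),\qquad Y_2=\im(e^{i\pi/6}\bar fg_-).
\]
By \eqref{strict} and the definition of $\mck$, the two products are nonzero in $T$, with arguments in $[0,\frac\pi2)$ and $[\frac\pi6,\frac{5\pi}6)$. So $Y_1,Y_2>0$. By \eqref{green}, the left side of \eqref{comm} is nonzero for $\epsilon\ne0$. This proves \eqref{nocross}. \qed

\section{Generic potentials}\label{sec-generic}

Call an eigenvalue \emph{good} if it has multiplicity four on $\chi$ and has an eigenfunction $\phi\in\chi_{1,\tau}$ with $\lambda(\phi)\ne0$. A good eigenvalue carries a double Dirac cone by Lemma \ref{reduce}, and it persists under small bounded admissible perturbations. So the set $\mathcal G_N$ of those $V\in\mathcal X$ for which $H^{(\epsilon)}$ has a good eigenvalue above $N$ whenever $1/N\le|\epsilon|\le N$ is open. By Baire's theorem it suffices to show that each $\mathcal G_N$ is dense. Fix $V$ and $N$. The eigenvalues found below are arbitrarily large, so we may assume $\hat V(0)=0$.

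\subsection{Isolated free eigenvalues}

Call a prime $p\equiv1\pmod3$ \emph{$d$-isolated} if $p$ is the only number of the form $|\beta|^2$, $\beta\in\mco$, in $[p-d,p+d]$. There are infinitely many for each $d$. Indeed, choose distinct primes $l_j>d$ with $l_j\equiv2\pmod3$, for $0<|j|\le d$. By Dirichlet's theorem, infinitely many primes $p\equiv1\pmod3$ satisfy $p+j\equiv l_j\pmod{l_j^2}$ for all these $j$. Since $l_j$ is inert in $\mco$, the number $p+j$ is not a norm.

Write $p=|\alpha|^2$ with $\alpha\equiv1\pmod\theta$. The eigenspace of $-\Delta$ for $p$ has the basis $f_\alpha^\xi,f_{\bar\alpha}^\xi$ in $\chi_{1,\xi}$, and it is trivial in $\chi_0$. If $\beta$ and $\beta-\gamma$ are distinct points of norm $p$, then $|\beta+\gamma|^2=p+2|\gamma|^2$. Hence
\begin{equation}\label{chord}
2|\gamma|^2>d .
\end{equation}

\subsection{Proof of Theorem \ref{generic}}

For large $d$ choose a $d$-isolated prime $p_1>d$ and a $6p_1$-isolated prime $p_2>4p_1$. Write $p_i=|\alpha_i|^2$ as above and put $W_i=C_{\theta\alpha_i}+2C_{\theta\bar\alpha_i}$. Consider $-\Delta+U$, where
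\[
U=\epsilon V+s_1W_1+s_2W_2,\qquad |\epsilon|<N+1,\quad |s_1|,|s_2|<2,
\]
with complex parameters. The norm $\|U\|_\infty$ is bounded independently of $d$.

Let $P_{i,\xi}$ be the Riesz projection in $\chi_{1,\xi}$ for the circle $|\mu-p_i|=d/2$, and $P^0_{i,\xi}$ its value at $U=0$. Put $M_{i,\xi}=(-\Delta+U-p_i)P_{i,\xi}$. On that circle
\[
\|(-\Delta-\mu)^{-1}\|\le2/d,\qquad \|\nabla(-\Delta-\mu)^{-1}\|=O(\sqrt{p_i}/d).
\]
By the Neumann series, $P_{i,\xi}$ is holomorphic in $(\epsilon,s)$ and has rank two, and $\chi_0$ has no spectrum inside the circle. Dropping the indices, we also get, uniformly in the parameters,
\[
\|P-P^0\|+p_i^{-1/2}\|\nabla(P-P^0)\|+\|M-P^0UP^0\|=O(1/d).
\]
We compute $P^0UP^0$. The contribution of $V$ tends to zero as $d\to\infty$, by \eqref{chord} and the Riemann--Lebesgue lemma. The frequencies of $W_2$ are too long to be chords of the circle $|\beta|^2=p_1$. By \eqref{chord}, those of $W_1$ are too short to be chords of the circle $|\beta|^2=p_2$. Finally, $W_i$ does not couple $f^\xi_{\alpha_i}$ to $f^\xi_{\bar\alpha_i}$, since $\alpha_i$ does not divide $\bar\alpha_i$. So \eqref{free} gives, in this basis,
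\begin{equation}\label{model}
P^0UP^0=s_i(\xi+\bar\xi)\operatorname{diag}(1,2)+o(1).
\end{equation}

Let $m_1,m_2$ and $n_1,n_2$ be the eigenvalues of $M_{i,\tau}$ and $M_{i,1}$ on the ranges of their projections. Define
\begin{align*}
t_a&=p_i^{-1}\operatorname{tr}\big[(M_{i,\bar\tau}-m_aP_{i,\bar\tau})\,\bar\partial\,(M_{i,\tau}-m_aP_{i,\tau})\,\partial P_{i,\bar\tau}\big],\\
F_i&=t_1t_2\prod_{a,b=1}^2(m_a-n_b).
\end{align*}
Since $F_i$ is symmetric in $m_1,m_2$ and in $n_1,n_2$, it is holomorphic in $(\epsilon,s)$. For real parameters let $\phi_1,\phi_2$ be orthonormal eigenfunctions for $m_1,m_2$. The $\mcp\mcc\phi_a$ are then the eigenfunctions of $M_{i,\bar\tau}$, and
\[
t_a=-p_i^{-1}(m_1-m_2)^2|\lambda(\phi_{3-a})|^2 .
\]
So at a real point where $F_i\ne0$, the eigenvalues $p_i+m_a$ are good.

By \eqref{model}, the $m_a$ tend to $-s_i,-2s_i$ and the $n_b$ to $2s_i,4s_i$. By \eqref{free}, each $t_a$ tends to $-s_i^2/4$. Hence $F_i\to\frac{45}2s_i^8$ uniformly as $d\to\infty$. Fix $d$ so large that every zero of $F_i$ has $|s_i|\le1$. For each $\epsilon$, the common zeros $s$ of $F_1$ and $F_2$ then form a compact analytic subset of the bidisc, and so a finite set.

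The real common zeros $(\epsilon,s)$ with $\epsilon\ne0$ thus form a real-analytic set with finite fibres over $\epsilon$. Such a set is a countable union of points and analytic curves. Its image under $(\epsilon,s)\mapsto s/\epsilon$ therefore has measure zero in $\R^2$. For every small $(c_1,c_2)$ outside this image, $V+c_1W_1+c_2W_2\in\mathcal G_N$. For large $d$ this perturbation leaves the prescribed Fourier coefficients unchanged. Hence $\mathcal G_N$ is dense. \qed

\section{Examples and a remaining question}\label{examples}

The optical potential $C_\theta$ is monotone, by \eqref{grad}. So is every bounded nondecreasing function of the distance to the nearest honeycomb site, because on $T$ that site is $A$. So is every bounded nonincreasing function of the distance to $\Lambda$, and every sum of such potentials. The two super honeycomb potentials simulated in \cite[Section 5]{CZ} are $\frac12C_\theta$ and an array of circular wells at the honeycomb sites. By Theorem \ref{mono}, both have a double Dirac cone in the second to fifth bands at every positive coupling.

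The potential $C_{2\theta}+C_3$ violates the non-degeneracy condition of \cite{CZ}. Since $2\theta$ and $3$ generate the ideal $\theta\mco$, statement 4 of Theorem \ref{main} still gives a double Dirac cone outside a discrete set.

The exception in statement 2 does occur, as was already observed for Dirac points in \cite{FLW2}. Take $V=\eta C_\theta-C_{2\theta}-C_3$ with small $\eta>0$. Then $\mu_I<\mu_D$ at $\epsilon=1$, by the Perron--Frobenius argument at $\eta=0$ and continuity. On the other hand, $\mu_I>\mu_D$ for small $\epsilon>0$ by \eqref{small}. At some $\epsilon\in(0,1)$ the multiplicity of $\mu_D$ is therefore at least six. Thus \eqref{split}, which holds without exception, cannot be improved to a fourfold cone at $\mu_D$ for all $V$ and $\epsilon\neq0$.

It remains open whether every nonconstant admissible potential has a double Dirac cone at \emph{some} energy for every $\epsilon\ne0$. By Theorems \ref{main} and \ref{generic}, a counterexample must lie in a meagre set and must have a rotation invariant eigenfunction at the energy $\mu_D$. When $\mathcal A=\R$, we also do not know whether higher bands always supply a cone outside a discrete set of couplings.

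\end{document}
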